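\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtil}{{\tilde q}}
\newcommand{\rtil}{{\tilde r}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Low regularity semi-linear wave equations by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L71}

\begin{abstract}
We give a short proof of Tao's local well-posedness theorem for the semi-linear
wave equation in $H^\gamma(\R^n)$, $n\geq 4$, $0<\gamma<\frac{n-3}{2(n-1)}$,
which also covers the endpoint left open by that theorem. The family of
two-scale Lebesgue norms in the original proof is replaced by a single norm,
which is controlled by Plancherel's theorem in one space variable.
\end{abstract}
\maketitle

\section{Introduction}

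This paper concerns the Cauchy problem
\begin{equation}\label{nlw}
\Box u=F(u),\qquad u(0)=f\in H^\gamma(\R^n),\qquad
\partial_tu(0)=g\in H^{\gamma-1}(\R^n)
\end{equation}
in dimensions $n\geq4$. Here $\Box=-\partial_t^2+\Delta$, the unknown may be a
scalar or a vector, and for some $p>1$ the non-linearity obeys
\begin{equation}\label{F}
F(0)=0,\qquad |F(u)-F(v)|\lesssim|u-v|\,(|u|^{p-1}+|v|^{p-1}).
\end{equation}
As in \cite{tao}, \emph{local well-posedness in $H^\gamma$} means that all data
give rise, for some $T>0$, to a weak solution which is unique in the
intersection of $C([0,T];H^\gamma)$ with an auxiliary Banach space, and which
varies continuously with the data.

Put $\gamma_0=\frac{n-3}{2(n-1)}$. The work of Kapitanski, of Lindblad and
Sogge, and of Keel and Tao gives the following picture, which we quote only for
comparison.

\begin{proposition}[\cite{kapitanski,ls,kt}]
Let $n\geq4$ and $0<\gamma\leq\frac12$. If \eqref{nlw} is locally well-posed in
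$H^\gamma$ for every $F$ obeying \eqref{F}, then
\begin{equation}\label{conc}
p\Big(\frac{n+1}{4}-\gamma\Big)\leq\frac{n+5}{4}-\gamma .
\end{equation}
This condition is sufficient when $\gamma\geq\gamma_0$. When $\gamma<\gamma_0$,
a sufficient condition is
$p(\frac{n+1}{4}-\gamma)\leq\frac{n+1}{2n}(\frac{n+3}{2}-\gamma)$.
\end{proposition}

Tao \cite[Theorem 1.2]{tao} enlarged the range for $0<\gamma<\gamma_0$. He
showed that it is enough to assume \eqref{conc} together with
\begin{equation}\label{tech}
p\Big(\frac n4-\gamma\Big)\leq\frac12\Big(\frac{n+3}{2}-\gamma\Big),
\end{equation}
except possibly at the point where both are equalities, namely
\begin{equation}\label{corner}
\gamma=\frac{n+3-\sqrt{n^2-2n+33}}{8},\qquad p=2-2\gamma .
\end{equation}
Our purpose is to give a simpler proof of this theorem. The proof needs no
exception at \eqref{corner}, a case of which we know no earlier treatment.

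\begin{theorem}\label{main}
Let $n\geq4$, $0<\gamma<\gamma_0$ and $p>1$, and assume \eqref{conc} and
\eqref{tech}. Then \eqref{nlw} is locally well-posed in $H^\gamma$ for every $F$
obeying \eqref{F}. On each ball of $H^\gamma\times H^{\gamma-1}$ the time of
existence is uniform and the solution is a Lipschitz function of the data.
\end{theorem}

Let us describe the idea. The classical Strichartz estimates only ask for a
bound on $F(u)$ in a Sobolev space of negative order. Tao's insight was that
these negative derivatives can be exploited, although $F$ has no algebraic
structure, because high frequency waves are thin. He measured thinness at the
scale $2^{-k}$ by the norm
\[
\|u\|_{X^{r,2}_k}=\Big(\sum_Q\|u\|_{L^2(Q)}^r\Big)^{1/r},
\]
the sum being over dyadic cubes of that size. His proof then requires a
Strichartz estimate for each frequency $2^j$ and each scale $2^{-k}$, in three
regimes; a retarded version, obtained by bilinear real interpolation; and a
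summation in $j$ and $k$, which is where \eqref{corner} is lost. (For related
estimates with cubes in frequency space see \cite{klt}, and for estimates in
Wiener amalgam spaces see \cite{kks}.)

We keep Tao's insight, but measure thinness in a direction instead of at a
scale. Write $x=(y,z)\in\R^{n-1}\times\R$. The Fourier transform in $z$ slices
the wave equation into Klein--Gordon equations in $y$, whose mass is the
frequency dual to $z$. If this is the largest component of the frequency, the
slices disperse like Schr\"odinger waves on $\R^{n-1}$. Plancherel's theorem
then gives
\begin{equation}\label{idea}
\|e^{it\sqrt{-\Delta}}f\|_{L^q_tL^r_yL^2_z}\lesssim\|f\|_{H^{1/q}},\qquad
\frac1q=\frac{n-1}{2}\Big(\frac12-\frac1r\Big)<\frac12 .
\end{equation}
For such a wave $u$ we have $|u|^p\in L^{q/p}_tL^{r/p}_yL^{2/p}_z$. Fractional
integration in the \emph{single} variable $z$ turns this into an
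$L^{q/p}_tL^{r/p}_x$ bound, at the cost of only $\kappa=\frac p2-\frac pr$
derivatives. Every wave is a sum of $n$ waves of this kind, one for each axis.
We may therefore iterate in the norm
\[
\big\|\,(-\Delta)^{-\kappa/2}|u|^p\,\big\|_{L^{q/p}_tL^{r/p}_x}^{1/p},
\]
for which the non-linear estimate is H\"older's inequality. With $q=1/\gamma$,
the conditions \eqref{conc} and \eqref{tech} are exactly what is needed to
return to $H^\gamma$ by a classical Strichartz estimate. Neither $u$ nor $F(u)$
is decomposed into dyadic frequencies, so there are no frequency interactions to
sum.

The slicing device is not new. Tzvetkov and Visciglia \cite{tv} used it for the
Schr\"odinger equation on product spaces, and Hari and Visciglia \cite{hv} for
the Klein--Gordon equation, where the mass is rescaled as it is here. Koh, Lee
and Seo \cite{kls} proved Strichartz estimates with mixed spatial norms for
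Schr\"odinger and wave flows, and applied them to partially regular data. Norms
adapted to the direction of propagation are familiar from wave maps and
Schr\"odinger maps \cite{tataru,ik}. Our treatment of the retarded integral is
an easy case of the argument of Christ and Kiselev \cite{ck}. What we add is the
observation that \eqref{idea} and the norm above can replace the whole two-scale
analysis.

Section 2 recalls the three classical results that we use, fixes the exponents
and introduces the norm. Section 3 proves the linear estimates, and Section 4
carries out the iteration.

\section{Notation and preliminaries}

From now on $n,\gamma,p$ are as in Theorem \ref{main}. Implicit constants depend
only on these and on the constant in \eqref{F}. We write $D=\sqrt{-\Delta}$, and
normalize Fourier transforms to be unitary. In a mixed norm the rightmost norm
is taken first. Linear estimates are applied to vectors one component at a time.

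We use the Hardy--Littlewood--Sobolev inequality on the line,
\begin{equation}\label{hls}
\big\|\,|\cdot|^{\frac1a-\frac1b-1}*h\big\|_{L^b(\R)}\lesssim_{a,b}
\|h\|_{L^a(\R)},\qquad 1<a<b<\infty,
\end{equation}
and the stationary phase bound
\begin{equation}\label{phase}
\sup_{y\in\R^d}\Big|\int_{\R^d}e^{i(y\cdot\eta+t\omega(\eta))}\psi(\eta)\,d\eta\Big|
\lesssim_{\omega,\psi}|t|^{-d/2},
\end{equation}
valid when $\psi\in C_c^\infty(\R^d)$ and $\omega$ is smooth and real with
non-singular Hessian. Both are in \cite[Chapter VIII]{stein}. The third result
is the usual Strichartz estimate for free waves.

\begin{proposition}[{\cite{gv,ls}, \cite[Corollary 1.3]{kt}}]\label{classical}
Let $n\geq4$ and let $(\qtil,\rtil)$ be wave-admissible, that is,
$2\leq\qtil\leq\infty$, $2\leq\rtil<\infty$ and
$\frac1\qtil\leq\frac{n-1}{2}(\frac12-\frac1\rtil)$. Then
\[
\|e^{\pm itD}\phi\|_{L^\qtil_tL^\rtil_x}\lesssim_{\qtil,\rtil}
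\|D^{\tilde\gamma}\phi\|_2,\qquad
\tilde\gamma=n\Big(\frac12-\frac1\rtil\Big)-\frac1\qtil .
\]
\end{proposition}

We now fix the exponents. Those for the solution are
\begin{equation}\label{exponents}
\frac1q=\min\Big(\gamma,\frac{(n-1)(p-1)}{4p}\Big),\qquad
\frac1r=\frac12-\frac{2}{(n-1)q},\qquad \kappa=\frac p2-\frac pr .
\end{equation}
The second entry of the minimum serves only to include powers $p$ close to $1$.
It guarantees that
\[
\sigma:=\frac{n-1}{2}\Big(\frac pr-\frac12\Big)=\frac{(n-1)(p-1)}{4}-\frac pq
\]
is non-negative. The exponents for the forcing term are
\[
\frac1\rtil=1-\frac pr,\qquad \frac1\qtil=\min\Big(\sigma,\frac12\Big),\qquad
\eps=1-\frac1\qtil-\frac pq,
\]
and $\tilde\gamma$ is as in Proposition \ref{classical}. The hypotheses
\eqref{conc} and \eqref{tech} enter only through the next lemma.

\begin{lemma}\label{numerology}
We have $p<2$, $\ 2<q,r<\infty$, $\ 0<\kappa<1$ and $\eps>0$. The pair
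$(\qtil,\rtil)$ is wave-admissible, and
\begin{equation}\label{budget}
0\leq\tilde\gamma+\kappa\leq1-\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{conc} says that $(p-1)(\frac{n+1}{4}-\gamma)\leq1$. Since
$\gamma<\gamma_0=\frac12-\frac1{n-1}$, we have
$\frac{n+1}{4}-\gamma>\frac{n-1}{4}+\frac1{n-1}\geq1$. Hence $p<2$ and
\[
\eps\geq1-\sigma-\frac pq=1-\frac{(n-1)(p-1)}{4}>0 .
\]
From $0<\frac1q\leq\gamma<\frac12$ we get $2<q,r<\infty$, and so $0<\kappa<1$
and $\rtil<\infty$. Admissibility follows because
$\frac{n-1}{2}(\frac12-\frac1\rtil)=\sigma\geq0$. Finally
$\tilde\gamma=2\sigma+\frac pr-\frac12-\frac1\qtil$, so that
\[
\tilde\gamma+\kappa=\frac{p-1}{2}+\max\Big(\sigma,\,2\sigma-\frac12\Big)>0 .
\]
If $\sigma=0$, this is less than $\frac12$, hence less than $1-\gamma$. If
$\sigma>0$, then $\frac1q=\gamma$, and $\tilde\gamma+\kappa$ is the larger of
\begin{equation}\label{two}
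\frac{(n+1)(p-1)}{4}-p\gamma\qquad\text{and}\qquad
\frac{n(p-1)}{2}-2p\gamma-\frac12 .
\end{equation}
The first is at most $1-\gamma$ precisely when \eqref{conc} holds, and the
second precisely when \eqref{tech} holds.
\end{proof}

The endpoint case of Proposition \ref{classical}, due to Keel and Tao, occurs
only when $\sigma=\frac12$, that is, when the two numbers in \eqref{two} agree.
Unless we are at \eqref{corner}, the upper bound in \eqref{budget} is then
strict and $\qtil$ could be increased slightly. Thus Tao's original range needs
only non-endpoint estimates.

The operator $D^{-\kappa}$ is convolution with the positive kernel
$c|x|^{\kappa-n}$. For functions on $\R^n$ and on $[0,T]\times\R^n$ respectively
we define
\[
\|u\|_E=\big\|\big(D^{-\kappa}|u|^p\big)^{1/p}\big\|_{L^r(\R^n)},\qquad
\|u\|_{X_T}=\Big(\int_0^T\|u(t)\|_E^q\,dt\Big)^{1/q}.
\]
Up to a constant, $\|u\|_{X_T}$ is the $L^q_tL^r_xL^p_{x'}$ norm of
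$|x-x'|^{(\kappa-n)/p}u(t,x')$. It is therefore a norm, it obeys Fatou's lemma,
and the measurable functions for which it is finite form a Banach space $X_T$.
This is our auxiliary space. Note that $\|\cdot\|_E$ is unchanged when the
coordinates are permuted.

\begin{lemma}\label{embedding}
With $x=(y,z)\in\R^{n-1}\times\R$, we have
\[
\|u\|_E\lesssim\|u\|_{L^2_zL^r_y}\leq\|u\|_{L^r_yL^2_z}.
\]
\end{lemma}

\begin{proof}
Since $\kappa<1$, we have
$\int_{\R^{n-1}}|(y,z)|^{\kappa-n}\,dy=C|z|^{\kappa-1}$. Young's inequality in
$y$ therefore gives
\[
\big\|(D^{-\kappa}|u|^p)(\cdot,z)\big\|_{L^{r/p}_y}\lesssim
\int_\R|z-z'|^{\kappa-1}\,\|u(\cdot,z')\|_{L^r_y}^p\,dz' .
\]
Take the $L^{r/p}_z$ norm and apply \eqref{hls} with $a=2/p$ and $b=r/p$. This
proves the first inequality. The second is Minkowski's inequality, as $r\geq2$.
\end{proof}

\section{Sliced Strichartz estimates}

We start with a single slice. The following Klein--Gordon estimate, for
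frequencies no larger than the mass, is standard, and we include its proof.

\begin{lemma}\label{slice}
Let $m\neq0$, and let $h\in L^2(\R^{n-1})$ have Fourier support in the cube
$[-|m|,|m|]^{n-1}$. Then
\[
\big\|e^{\pm it\sqrt{m^2-\Delta_y}}h\big\|_{L^q_tL^r_y(\R\times\R^{n-1})}
\lesssim|m|^{1/q}\|h\|_2 .
\]
\end{lemma}

\begin{proof}
By \eqref{exponents} we have $(n-1)(\frac12-\frac1r)=\frac2q$. Rescaling $(t,y)$
by $|m|$ produces the factor $|m|^{(n-1)(\frac12-\frac1r)-\frac1q}=|m|^{1/q}$,
so we may take $m=1$.

Let $V(t)$ be the Fourier multiplier with symbol
$\chi(\eta)e^{\pm it\sqrt{1+|\eta|^2}}$, where $\chi\in C_c^\infty(\R^{n-1})$
equals $1$ on $[-1,1]^{n-1}$. The Hessian of $\sqrt{1+|\eta|^2}$ has determinant
$(1+|\eta|^2)^{-(n+1)/2}\neq0$. By \eqref{phase}, $V(t)V(s)^*$ maps $L^1$ to
$L^\infty$ with norm $O(|t-s|^{-(n-1)/2})$. It is also uniformly bounded on
$L^2$, so by interpolation it maps $L^{r'}$ to $L^r$ with norm
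$O(|t-s|^{-2/q})$. Using \eqref{hls} with $a=q'$ and $b=q$, we obtain
\[
\Big\|\int V(s)^*H(s)\,ds\Big\|_2^2\lesssim
\iint\frac{\|H(s)\|_{r'}\|H(t)\|_{r'}}{|t-s|^{2/q}}\,ds\,dt
\lesssim\|H\|_{L^{q'}_tL^{r'}_y}^2 .
\]
This is the dual form of the claim.
\end{proof}

Putting the slices together gives the estimate for free waves.

\begin{proposition}\label{free}
Uniformly in $T$, we have $\|e^{\pm itD}f\|_{X_T}\lesssim\|f\|_{H^\gamma}$.
\end{proposition}

\begin{proof}
Up to null sets, the $n$ cones $\{\xi:|\xi_j|=\max_i|\xi_i|\}$ partition
frequency space. By the triangle inequality and symmetry, we may suppose that
$\hat f$ is supported in the cone with $j=n$. Let $u=e^{\pm itD}f$, and let
$f_m(y)$ and $u_m(t,y)$ be the Fourier transforms of $f$ and $u$ in $z=x_n$,
evaluated at $m\in\R$. Then $u_m=e^{\pm it\sqrt{m^2-\Delta_y}}f_m$, and Lemma
\ref{slice} applies to $f_m$ for almost every $m$. Plancherel's theorem in $z$
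and Minkowski's inequality (recall that $q,r\geq2$) give
\begin{align*}
\|u\|_{L^q_tL^r_yL^2_z}&=\|u_m\|_{L^q_tL^r_yL^2_m}
\leq\|u_m\|_{L^2_mL^q_tL^r_y}\\
&\lesssim\big\||m|^{1/q}f_m\big\|_{L^2_mL^2_y}\leq\|f\|_{H^{1/q}} .
\end{align*}
Since $\frac1q\leq\gamma$, Lemma \ref{embedding} finishes the proof.
\end{proof}

To handle a forcing term we must allow $f$ to vary with time. We do so by
repeated bisection of the time interval, in the manner of \cite{ck}.

\begin{lemma}\label{bisect}
Suppose that $w:[0,T]\to H^\gamma$ and $a\in L^{q/p}(0,T)$ satisfy
\[
\|w(t_2)-w(t_1)\|_{H^\gamma}\leq(t_2-t_1)^\eps\|a\|_{L^{q/p}(t_1,t_2)},\qquad
0\leq t_1<t_2\leq T .
\]
Then
$\|e^{\pm itD}w(t)\|_{X_T}\lesssim\|w(0)\|_{H^\gamma}+T^\eps\|a\|_{q/p}$.
\end{lemma}

\begin{proof}
Divide $[0,T)$ into $2^k$ equal intervals $J$, and let $w_k$ be the step
function which on each $J$ takes the value of $w$ at the left end of $J$. Thus
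$w_0=w(0)$. The difference $w_{k+1}-w_k$ vanishes on the left half of $J$. On
the right half it is a fixed element of $H^\gamma$, of norm at most
$(2^{-k}T)^\eps\|a\|_{L^{q/p}(J)}$. Applying Proposition \ref{free} to each of
these elements, and then the inclusion $\ell^{q/p}\subset\ell^q$, we find
\begin{align*}
\|e^{\pm itD}(w_{k+1}-w_k)(t)\|_{X_T}
&\lesssim(2^{-k}T)^\eps\Big(\sum_J\|a\|_{L^{q/p}(J)}^q\Big)^{1/q}\\
&\leq(2^{-k}T)^\eps\|a\|_{q/p}.
\end{align*}
Since $\eps>0$ we may sum, and the desired bound holds for $e^{\pm itD}w_k(t)$
uniformly in $k$. As $w$ is continuous, these functions converge to
$e^{\pm itD}w(t)$ in $L^2([0,T]\times\R^n)$. Pass to a subsequence converging
almost everywhere and use Fatou's lemma.
\end{proof}

Now consider the linear problem
\begin{equation}\label{linear}
\Box u=G,\qquad u(0)=f\in H^\gamma,\qquad\partial_tu(0)=g\in H^{\gamma-1}
\end{equation}
on $[0,T]$, with $G\in L^\infty_tL^{2/p}_x$. This assumption on $G$ is only
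qualitative. As $L^{2/p}\subset H^{-n}$, it ensures that \eqref{linear} has
exactly one weak solution in $C([0,T];H^{-n})$, given by Duhamel's formula. We
shall use that formula in the form
\begin{equation}\label{duhamel}
\begin{split}
(\partial_t\pm iD)u(t)&=e^{\pm itD}w_\pm(t),\\
w_\pm(t)&=g\pm iDf-\int_0^te^{\mp isD}G(s)\,ds .
\end{split}
\end{equation}
Let $Z_T=C([0,T];H^\gamma)\cap X_T$, with the sum of the two norms.

\begin{proposition}\label{forced}
Let $0<T\leq1$, and let $G\in L^\infty_tL^{2/p}_x$ satisfy
$D^{-\kappa}G\in L^{q/p}_tL^{r/p}_x$. Then the solution of \eqref{linear} lies
in $Z_T\cap C^1([0,T];H^{\gamma-1})$, and
\[
\|u\|_{Z_T}+\|\partial_tu\|_{L^\infty_tH^{\gamma-1}}\lesssim
\|f\|_{H^\gamma}+\|g\|_{H^{\gamma-1}}
+T^\eps\|D^{-\kappa}G\|_{L^{q/p}_tL^{r/p}_x}.
\]
\end{proposition}

\begin{proof}
Call the right-hand side $B$, and put $a(s)=\|D^{-\kappa}G(s)\|_{r/p}$. Let
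$0\leq t_1<t_2\leq T$ and $\hat\phi\in C_c^\infty(\R^n\setminus\{0\})$. We have
$\frac pr+\frac1\rtil=1$ and $\eps+\frac pq+\frac1\qtil=1$, so H\"older's
inequality and Proposition \ref{classical} give
\begin{align*}
|\langle w_\pm(t_2)-w_\pm(t_1),\phi\rangle|
&=\Big|\int_{t_1}^{t_2}\langle D^{-\kappa}G(s),e^{\pm isD}D^\kappa\phi\rangle\,ds\Big|\\
&\lesssim(t_2-t_1)^\eps\|a\|_{L^{q/p}(t_1,t_2)}\|D^{\tilde\gamma+\kappa}\phi\|_2 .
\end{align*}
By \eqref{budget} the last factor is at most $\|\phi\|_{H^{1-\gamma}}$. Hence,
by duality,
\begin{equation}\label{increments}
\|w_\pm(t_2)-w_\pm(t_1)\|_{H^{\gamma-1}}\lesssim
(t_2-t_1)^\eps\|a\|_{L^{q/p}(t_1,t_2)} .
\end{equation}
In particular $w_\pm$ lie in $C([0,T];H^{\gamma-1})$ with norm $O(B)$. Adding
the two equations in \eqref{duhamel} shows that the same is true of
$\partial_tu$.

Let $P$ be the Fourier projection onto $\{|\xi|\leq1\}$. Since
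$Pu(t)=Pf+\int_0^tP\partial_tu(s)\,ds$, the function $Pu$ lies in
$C([0,T];H^\gamma)$ with norm $O(B)$. By Lemma \ref{embedding} and Bernstein's
inequality in $y$,
\[
\|Pu(t)\|_E\lesssim\|Pu(t)\|_{L^2_zL^r_y}\lesssim\|Pu(t)\|_2\lesssim B,
\]
and so $\|Pu\|_{Z_T}\lesssim B$.

The operator $K=(2iD)^{-1}(1-P)$ is bounded from $H^{\gamma-1}$ to $H^\gamma$.
Subtracting the two equations in \eqref{duhamel} gives
\[
(1-P)u(t)=e^{itD}Kw_+(t)-e^{-itD}Kw_-(t).
\]
Both terms lie in $C([0,T];H^\gamma)$ with norm $O(B)$. Their $X_T$ norms are
$O(B)$ by \eqref{increments} and Lemma \ref{bisect}.
\end{proof}

\section{Proof of main theorem}

Only one non-linear estimate is required.

\begin{lemma}\label{nonlinear}
If $u,v\in Z_T$, then $F(u),F(v)\in L^\infty_tL^{2/p}_x$ and
\[
\|D^{-\kappa}(F(u)-F(v))\|_{L^{q/p}_tL^{r/p}_x}\lesssim
\|u-v\|_{X_T}\big(\|u\|_{X_T}+\|v\|_{X_T}\big)^{p-1}.
\]
\end{lemma}

\begin{proof}
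The first claim holds because $|F(u)|\lesssim|u|^p$ and $H^\gamma\subset L^2$.
The kernel of $D^{-\kappa}$ is positive, so \eqref{F} and H\"older's inequality
give the pointwise bound
\[
|D^{-\kappa}(F(u)-F(v))|\lesssim
\big(D^{-\kappa}|u-v|^p\big)^{\frac1p}
\big(D^{-\kappa}(|u|+|v|)^p\big)^{\frac{p-1}{p}} .
\]
Now apply H\"older's inequality in $x$ and in $t$.
\end{proof}

Let $0<T\leq1$. For $u\in Z_T$, let $\Phi_{f,g}(u)$ be the solution of
\eqref{linear} with $G=F(u)$. The weak solutions of \eqref{nlw} in $Z_T$ are
exactly the fixed points of $\Phi_{f,g}$. By Proposition \ref{forced} and Lemma
\ref{nonlinear}, $\Phi_{f,g}$ maps $Z_T$ into
$Z_T\cap C^1([0,T];H^{\gamma-1})$, and
\begin{equation}\label{contraction}
\begin{split}
\|\Phi_{f,g}(u)-\Phi_{f',g'}(v)\|_{Z_T}
&\leq A\|(f-f',g-g')\|_{H^\gamma\times H^{\gamma-1}}\\
&\quad+AT^\eps\big(\|u\|_{Z_T}+\|v\|_{Z_T}\big)^{p-1}\|u-v\|_{Z_T}
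\end{split}
\end{equation}
with a constant $A$ independent of $T$. Note also that $\Phi_{0,0}(0)=0$.

Given $M>0$, choose $T\in(0,1]$ with $AT^\eps(4AM)^{p-1}\leq\frac12$. If $(f,g)$
has norm at most $M$, then by \eqref{contraction} the map $\Phi_{f,g}$ sends the
closed ball of radius $2AM$ in $Z_T$ into itself and is a contraction there. Its
fixed point solves \eqref{nlw}. If $u$ and $v$ are the solutions so obtained
from data $(f,g)$ and $(f',g')$ of norm at most $M$, then \eqref{contraction}
also gives the Lipschitz bound
\[
\|u-v\|_{Z_T}\leq2A\|(f-f',g-g')\|_{H^\gamma\times H^{\gamma-1}} .
\]

It remains to prove uniqueness in the whole of $Z_T$. Let $u,v\in Z_T$ be
solutions with the same data, and choose $0<\tau\leq T$ with
\[
A\tau^\eps\big(\|u\|_{Z_T}+\|v\|_{Z_T}\big)^{p-1}<1 .
\]
Applying \eqref{contraction} on $[0,\tau]$ shows that $u=v$ there. Both
solutions lie in $C^1([0,T];H^{\gamma-1})$, so they have the same Cauchy data at
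time $\tau$. Finitely many repetitions of this step, with the same $\tau$, give
$u=v$ on $[0,T]$. Theorem \ref{main} is proved. \qed

\end{document}
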